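\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}

\begin{document}

\title[Bernstein sets in the side-by-side Sacks model]{Definable Bernstein sets in the\\ side-by-side Sacks model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the extent of the Mansfield--Solovay theorem and the least complexity of a Bernstein set in the side-by-side Sacks model over $\LL$, answering a question of Schilhan. The Mansfield--Solovay theorem fails there for a $\Pi^1_2$ set, there is a $\Sigma^1_3$ Bernstein set, and there is a $\Delta^1_3(a)$ Bernstein set exactly when the real $a$ is not constructible. We also prove in $\mathsf{ZFC}$ that if the constructible reals are dominating and non-null, then Marczewski measurability of all $\bSigma^1_3$ sets implies $2^{\aleph_0}\le\aleph_2$.
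\end{abstract}

\subjclass[2020]{Primary 03E15, Secondary 03E35, 03E45}
\keywords{Bernstein set, Mansfield--Solovay theorem, Marczewski measurability, constructibility degrees, side-by-side Sacks model}
\maketitle

\section{Introduction}

Mansfield and Solovay proved that a $\Sigma^1_2(r)$ set either is included in $\LL[r]$ or has a perfect subset (see \cite[Theorem 25.23]{Jec03}). For a pointclass $\Gamma$, let $\MS(\Gamma)$ assert this dichotomy for every real $r$ and every $\Gamma(r)$ set. Above $\Sigma^1_2$, its truth depends on the model. Adding uncountably many Cohen reals to $\LL$ makes it true for all ordinal definable sets. Adding random reals makes $\MS(\Pi^1_2)$ false, because no perfect set of random reals appears \cite{BJ90}.

The dichotomy is tied to the definability of \emph{Bernstein sets}, i.e., sets that meet every perfect set and include none. If no single real constructs all reals, then $\MS(\Gamma)$ rules out Bernstein sets in the corresponding boldface class. For the projective classes, this amounts to the regularity property known as \emph{Marczewski measurability}, whose behavior at the second level is well understood \cite{Bre94,BL99}.

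Schilhan \cite{Sch26} took up the third level. He showed that, after a countable-support iteration of Sacks forcing over $\LL$ whose length has uncountable cofinality, $\MS(\Sigma^1_3)$ holds, all $\bSigma^1_3$ sets are Marczewski measurable, and the least complexity of a Bernstein set is $\Delta^1_4$. For extensions by a single real, see also the recent work of Chen \cite{Che26}.

In \cite[Question 7.1]{Sch26}, Schilhan asks what happens when the iteration is replaced by a product, that is, in the \emph{side-by-side Sacks model}. The next three theorems answer this question. Throughout, $\LL[G]$ is the extension of $\LL$ by a countable-support product of uncountably many Sacks forcings.

\begin{theorem}\label{thm:ms}
In $\LL[G]$, there is a $\Pi^1_2$ set of size $2^{\aleph_0}$ that is disjoint from $\LL$ and has no perfect subset. In particular, $\MS(\Pi^1_2)$ fails.
\end{theorem}

\begin{theorem}\label{thm:sigma}
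In $\LL[G]$, the reals whose constructibility degree is the join of two incomparable degrees form a $\Sigma^1_3$ Bernstein set.
\end{theorem}

\begin{theorem}\label{thm:delta}
In $\LL[G]$, for every real $a$, there is a $\Delta^1_3(a)$ Bernstein set if and only if $a\notin\LL$.
\end{theorem}

No real of $\LL[G]$ constructs all the others, so this model has no $\bSigma^1_2$ or $\bPi^1_2$ Bernstein set. Hence these theorems decide, for every projective class and every real parameter, whether that class contains a Bernstein set.

Section~\ref{sec:pre} collects the background. In Section~\ref{sec:basis} we prove a basis theorem (Theorem~\ref{thm:basis}), according to which every perfect set of $\LL[G]$ meets all sufficiently large constructibility degrees. Theorems~\ref{thm:ms}--\ref{thm:delta} are proved in Section~\ref{sec:proofs}. The basis theorem holds in many other models, and in Section~\ref{sec:last} we use it to obtain the following theorem of $\mathsf{ZFC}$.

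\begin{theorem}\label{thm:zfc}
Suppose that, for some real $r$, the set $\omega^\omega\cap\LL[r]$ is dominating and the set $2^\omega\cap\LL[r]$ is not null. If every $\bSigma^1_3$ set is Marczewski measurable, then the constructibility degrees above some real are linearly ordered, and $2^{\aleph_0}\le\aleph_2$.
\end{theorem}

Thus no forcing over $\LL$ with the Sacks property can reproduce Schilhan's theorem with a continuum larger than $\aleph_2$. His iteration of length $\omega_2$ shows that the bound is attained.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{Jec03} for forcing and descriptive set theory. A \emph{real} is an element of $2^\omega$, and $x\oplus y$ is the recursive join of $x$ and $y$. Binary trees and elements of $\omega^\omega$ are treated as reals through recursive codings. Perfect sets are nonempty, and $[T]$ is the set of branches of the tree $T$. We write $k\le^*k'$ if $k(n)\le k'(n)$ for all but finitely many $n$. A set $A$ is \emph{Marczewski measurable} if every perfect set has a perfect subset that is included in $A$ or disjoint from $A$.

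\subsection{Constructibility degrees}

We write $x\le_c y$ if $x\in\LL[y]$, and $x\le_c^r y$ if $x\in\LL[r\oplus y]$. The associated equivalence relations are $\equiv_c$ and $\equiv_c^r$, and the $\equiv_c$-classes of reals are the \emph{degrees}. The relation $\le_c$ is $\Sigma^1_2$. So is the relation ``$y\in\LL[x]$ and $w$ enumerates the reals up to $y$ in the canonical well-order of $\LL[x]$''.

The universe has the \emph{Sacks property over} $\LL$ if for every $f\in\omega^\omega$ there is a constructible sequence $(S_n)_{n\in\omega}$ such that $|S_n|\le 2^n$ and $f(n)\in S_n$ for all $n$. Call a real $r$ \emph{ample} if $\omega^\omega\cap\LL[r]$ is dominating and $2^\omega\cap\LL[r]$ is not null. The Sacks property over $\LL$ implies that every constructible real is ample. Domination is immediate, and every null set is included in a null Borel set coded in $\LL$ (see \cite[\S\S 2.3 and 6.3]{BJ95}), which cannot contain all the constructible reals.

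We need the following standard consequence of domination.

\begin{lemma}\label{lem:cont}
Suppose that $\omega^\omega\cap\LL$ is dominating. If $y\le_c x$, then $y=f(x)$ for some continuous $f\colon2^\omega\to2^\omega$ coded in $\LL$. In particular, there are $\varphi\in\LL$ and a strictly increasing $l\in\omega^\omega\cap\LL$ such that $y\res n=\varphi(x\res l(n))$ for all $n$.
\end{lemma}

\begin{proof}
A dominating family is uncountable, so $\omega_1^{\LL}=\omega_1$. Hence there are $\xi,\gamma<\omega_1^{\LL}$ such that $(x,y)$ belongs to
\[
R=\{(u,v)\in2^\omega\times2^\omega\mid v\text{ is the $\xi$-th element of }\LL_\gamma[u]\}.
\]
This is the graph of a partial function, and it is $\Sigma^1_1$ in constructible codes for $\xi$ and $\gamma$. Write it as the projection of a closed set $C\subseteq2^\omega\times2^\omega\times\omega^\omega$ coded in $\LL$. Choose $w_0$ with $(x,y,w_0)\in C$, and a constructible $w_1$ that bounds $w_0$ pointwise. The set of pairs $(u,v)$ such that $(u,v,w)\in C$ for some $w\le w_1$ is a compact subset of $R$, coded in $\LL$ and containing $(x,y)$. It is therefore the graph of a continuous function with compact domain. Compose this function with the canonical retraction of $2^\omega$ onto its domain. The last assertion follows by uniform continuity.
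\end{proof}

\subsection{Products of Sacks forcing}

Sacks forcing $\Sa$ consists of the perfect subtrees of $2^{<\omega}$, ordered by inclusion. For $D\in\LL$, let $\Sa^D$ be the countable-support product of copies of $\Sa$ indexed by $D$, computed in $\LL$. Fix an uncountable cardinal $\kappa$ of $\LL$ and an $\Sa^\kappa$-generic filter $G$ over $\LL$, with generic reals $(s_\alpha)_{\alpha<\kappa}$.

Call $D$ \emph{small} if it belongs to $\LL$ and is countably infinite there. For small $D\subseteq\kappa$, let $s_D=(s_\alpha)_{\alpha\in D}$. Elements of $(2^\omega)^D$ are regarded as reals by means of a constructible enumeration of $D$. For $p\in\Sa^D$, put $[p]=\prod_{\alpha\in D}[p(\alpha)]$. Finally, let $M_\alpha=\LL[(s_\beta)_{\beta\ne\alpha}]$. By the product lemma, $s_\alpha\notin M_\alpha$.

The usual fusion arguments give the following facts (see \cite{Bau85,GQ04}).
\begin{enumerate}[label=(S\arabic*)]
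\item\label{S1} $\LL[G]$ has the Sacks property over $\LL$. In particular, $\omega_1$ is preserved.
\item\label{S2} Every real of $\LL[G]$ belongs to $\LL[s_D]$ for some small $D\subseteq\kappa$.
\item\label{S3} If $D$ is small and $p\in\Sa^D$ forces $\dot w\in\omega_1^\omega$, then in $\LL$ there are $q\le p$ and a continuous $g\colon[q]\to\omega_1^\omega$ such that $q\Vdash\dot w=g(\dot s_D)$. Here $\omega_1$ is discrete.
\end{enumerate}

We also use the description of the degrees of $\LL[G]$ given by Notaro \cite[Theorem 5 and its proof, Propositions 7 and 11]{Not25}. The first item already follows from Kanovei's work \cite{Kan99}.

\begin{theorem}[Kanovei, Notaro]\label{thm:support}
For a real $x\in\LL[G]$, let $\Omega(x)=\{\alpha<\kappa\mid s_\alpha\le_c x\}$. For all reals $x,y\in\LL[G]$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item if $x\notin\LL$, then $\Omega(x)\neq\emptyset$;
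\item $\Omega(x\oplus y)=\Omega(x)\cup\Omega(y)$;
\item $\Omega(x)\in\LL[x]$.
\end{enumerate}
\end{theorem}

The next lemma is the version for products of a well-known fact about iterations; compare \cite[\S2]{Sch26}.

\begin{lemma}\label{lem:realize}
Let $D$ be small and let $\theta$ be a $\Sigma^1_2$ formula with constructible parameters. If $p\in\Sa^D$ forces $\theta(\dot s_D)$, then there is $q\le p$ such that, in $\LL$ and in all its generic extensions, every point of $[q]$ satisfies $\theta$.
\end{lemma}

\begin{proof}
Let $U\in\LL$ be the Shoenfield tree of $\theta$ on $2\times\omega_1$, and let $\dot w$ be such that $p\Vdash(\dot s_D,\dot w)\in[U]$. Take $q$ and $g$ as in \ref{S3}. Suppose that $(u,g(u))\notin[U]$ for some $u\in[q]$, in some generic extension. By continuity, this is witnessed by a finite part of $u$. Restricting $q$ to that finite part gives a condition that forces $(\dot s_D,\dot w)\notin[U]$, which is impossible. So $g(u)$ witnesses $\theta(u)$ for all $u\in[q]$.
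\end{proof}

\section{Realizing degrees in perfect sets}\label{sec:basis}

Groszek and Slaman \cite{GS98} proved that, if there is a nonconstructible real, then every perfect set contains one. In this section we show in $\mathsf{ZFC}$ that an ample real allows us to prescribe the degree of such an element.

\begin{theorem}\label{thm:basis}
Let $r$ be ample and let $T$ be a perfect tree. For every real $z$ with $T\le_c^r z$, there is $x\in[T]$ such that $x\equiv_c^r z$.
\end{theorem}

It is easy to code $z$ into a branch of $T$ so that $z$ can be recovered from the branch together with $T$. We need to recover it without $T$. This is done with a random coloring of the nodes.

\begin{lemma}\label{lem:color}
Let $r$ be ample and let $T$ be a perfect tree. In $\LL[r]$ there are a strictly increasing sequence $(m_i)_{i\in\omega}$ and a coloring $\chi\colon2^{<\omega}\to2$ such that, for every $i$, each node of $T\cap2^{m_i}$ has extensions of both colors in $T\cap2^{m_{i+1}}$.
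\end{lemma}

\begin{proof}
By domination, there is $H\in\omega^\omega\cap\LL[r]$ such that $H(n)>n$ and each node of $T\cap2^n$ has at least $2n+3$ extensions in $T\cap2^{H(n)}$, for all $n$. Put $n_0=0$ and $n_{i+1}=H(n_i)$.

Give the space of colorings the coin-tossing measure. Let $E_i$ be the set of colorings for which some node of $T\cap2^{n_i}$ has all its extensions in $T\cap2^{n_{i+1}}$ of the same color. The measure of $E_i$ is at most
\[
2^{n_i}\cdot2\cdot2^{-(2n_i+3)}\le2^{-i-2}.
\]
By the Borel--Cantelli lemma, the colorings that belong to infinitely many $E_i$ form a null set. As the reals of $\LL[r]$ are not null, there are $\chi\in\LL[r]$ and $i_0$ such that $\chi\notin E_i$ for all $i\ge i_0$. Let $m_i=n_{i_0+i}$.
\end{proof}

Given $T$, $(m_i)_{i\in\omega}$ and $\chi$ as in the lemma, we associate to each real $z$ a branch $x_z\in[T]$. Let $x_z\res m_0$ be the leftmost node of $T\cap2^{m_0}$, and let $x_z\res m_{i+1}$ be the leftmost extension of $x_z\res m_i$ in $T\cap2^{m_{i+1}}$ that has color $z(i)$. Then, for every $i$,
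\begin{gather}
z(i)=\chi(x_z\res m_{i+1}),\label{eq:decode}\\
x_z\res m_i\text{ is determined by }T\cap2^{m_i}\text{ and }z\res i,\label{eq:encode}
\end{gather}
where the rule in \eqref{eq:encode} is recursive in $\chi$ and $(m_i)_{i\in\omega}$.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Since $\chi$ and $(m_i)_{i\in\omega}$ belong to $\LL[r]$, we have $z\le_c^r x_z$ by \eqref{eq:decode}, and $x_z\le_c^r T\oplus z\le_c^r z$ by \eqref{eq:encode}.
\end{proof}

For a real $r$, consider the $\Pi^1_2(r)$ set of incomparable pairs
\[
\Inc^r=\{(u,v)\in2^\omega\times2^\omega\mid u\not\le_c^r v\text{ and }v\not\le_c^r u\}.
\]
We write $\Inc$ for its unrelativized version.

\begin{corollary}\label{cor:inc}
If $r$ is ample, then every closed subset of $2^\omega\times2^\omega$ included in $\Inc^r$ is countable.
\end{corollary}

\begin{proof}
Suppose that $K\subseteq\Inc^r$ is closed and uncountable, and let $b$ be a real that codes $K$. By symmetry, we may assume that the first projection of $K$ is uncountable. Being compact, it includes $[T]$ for some perfect tree $T$. Theorem~\ref{thm:basis} gives $u\in[T]$ with $b\le_c^r u$. The lexicographically least $v$ such that $(u,v)\in K$ belongs to $\LL[b\oplus u]$. Hence $v\le_c^r u$, a contradiction.
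\end{proof}

\section{Proofs of Theorems~\ref{thm:ms}, \ref{thm:sigma} and \ref{thm:delta}}\label{sec:proofs}

We now work in $\LL[G]$. By \ref{S1}, Lemma~\ref{lem:cont} applies, and so do the results of Section~\ref{sec:basis} with a constructible $r$.

\begin{proof}[Proof of Theorem~\ref{thm:ms}]
The set $\Inc$ is $\Pi^1_2$ and disjoint from $\LL$. By Corollary~\ref{cor:inc}, it has no perfect subset. Given a real $b$, use \ref{S2} to find a small $D\ni0$ with $b\in\LL[s_D]$, and take $\beta\in\kappa\setminus D$. Then $b\oplus s_0\in M_\beta$ and $s_\beta\in M_0$, so
\begin{equation}\label{eq:pair}
(b\oplus s_0,s_\beta)\in\Inc.
\end{equation}
As $b$ was arbitrary, $\Inc$ has size $2^{\aleph_0}$.
\end{proof}

For Theorem~\ref{thm:sigma} we need arbitrarily large join-irreducible degrees. As in \cite{Not25}, we use a set of coordinates to code generic reals. Our set codes the generic reals at all of its own coordinates, and it can be recovered from any of its infinite subsets.

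\begin{lemma}\label{lem:irreducible}
For every real $b$ there is a real $z\ge_c b$ such that, whenever $z\equiv_c u\oplus v$, either $z\le_c u$ or $z\le_c v$.
\end{lemma}

\begin{proof}
Choose a small $D$ with $b\in\LL[s_D]$, and a constructible injection $\iota\colon2^{<\omega}\to\kappa\setminus D$. Fix a recursive bijection $\langle\cdot,\cdot\rangle\colon\omega\times\omega\to\omega$ with $\langle i,j\rangle\ge i$. Define $z$ by
\[
z(\langle0,j\rangle)=b(j),\qquad z(\langle n+1,j\rangle)=s_{\iota(z\res n)}(j).
\]
This is a legitimate recursion because $n<\langle n+1,j\rangle$. Clearly $b\le_c z$. Let $E=\{\iota(z\res n)\mid n\in\omega\}$. We claim that
\begin{equation}\label{eq:support}
\Omega(z)\cap\operatorname{ran}(\iota)=E.
\end{equation}
Each $s_\alpha$ with $\alpha\in E$ is a column of $z$, which gives one inclusion. If $\sigma$ is not an initial segment of $z$, then the recursion never consults $s_{\iota(\sigma)}$. Replacing that real by the zero sequence, we can run the recursion in $M_{\iota(\sigma)}$ with the same outcome. So $z\in M_{\iota(\sigma)}$, and therefore $\iota(\sigma)\notin\Omega(z)$. This proves \eqref{eq:support}.

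Suppose that $z\equiv_c u\oplus v$. By Theorem~\ref{thm:support}(2), $\Omega(z)=\Omega(u)\cup\Omega(v)$. By \eqref{eq:support}, we may thus assume that $\Omega(u)\cap\operatorname{ran}(\iota)$ is an infinite subset of $E$. Then
\[
z=\bigcup\{\sigma\in2^{<\omega}\mid\iota(\sigma)\in\Omega(u)\},
\]
and $z\in\LL[u]$ by Theorem~\ref{thm:support}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
The set in question is
\[
J=\{x\mid\exists(u,v)\in\Inc\ (x\equiv_c u\oplus v)\}.
\]
It is $\Sigma^1_3$ and invariant under $\equiv_c$. Let $T$ be a perfect tree. There is a real $\ge_c T$ in $J$ by \eqref{eq:pair}, and there is one outside $J$ by Lemma~\ref{lem:irreducible}. By Theorem~\ref{thm:basis}, $[T]$ meets the degrees of both.
\end{proof}

The Bernstein sets of Theorem~\ref{thm:delta} depend on a finer invariant than the degree, which measures how fast one real reveals another. Let $x,a$ be reals and let $k\in\omega^\omega\cap\LL$. We say that $x$ \emph{predicts $a$ at rate $k$} if there is a constructible $\pi\colon2^{<\omega}\to2^{<\omega}$ such that
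\[
\pi(x\res n)=a\res k(n)\quad\text{for all }n.
\]
This is a $\Sigma^1_2$ property of $(x,a,k)$. It suffices that $a\res k(n)\subseteq\pi(x\res n)$ for all but finitely many $n$, since we can truncate the values of $\pi$ and change finitely many of them. In particular, prediction at rate $k$ implies prediction at every constructible rate $k'\le^*k$.

\begin{lemma}\label{lem:unpredictable}
If $a\notin\LL$, then no real predicts $a$ at every constructible rate.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:support}(1), there is $\alpha$ with $s_\alpha\le_c a$. Let $x$ be a real. By \ref{S2}, $x\le_c s_\alpha\oplus t$ for some real $t\in M_\alpha$. Lemma~\ref{lem:cont} gives constructible $\varphi,\psi$ and constructible strictly increasing $l,l'$ such that, for all $n$,
\[
x\res n=\varphi(s_\alpha\res l(n),t\res l(n)),\qquad s_\alpha\res n=\psi(a\res l'(n)).
\]
Suppose that $\pi$ witnesses that $x$ predicts $a$ at the rate $n\mapsto l'(l(n+1))$. Then
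\[
s_\alpha\res l(n+1)=\psi\bigl(\pi\bigl(\varphi(s_\alpha\res l(n),t\res l(n))\bigr)\bigr)
\]
for all $n$. This recursion puts $s_\alpha$ in $\LL[t]\subseteq M_\alpha$, a contradiction.
\end{proof}

Let $(r_\xi)_{\xi<\omega_1}$ enumerate $\omega^\omega\cap\LL$ in the order of constructibility. By recursion on $\xi<\omega_1$, let $k_\xi$ be the $<_{\LL}$-least strictly increasing function that eventually dominates every function recursive in finitely many members of $\{r_\eta,k_\eta\mid\eta<\xi\}$. The sequence $(k_\xi)_{\xi<\omega_1}$ is increasing and cofinal in $(\omega^\omega\cap\LL,\le^*)$. For $a\notin\LL$, Lemma~\ref{lem:unpredictable} allows us to define, for every real $x$,
\[
\rho_a(x)=\min\{\xi<\omega_1\mid x\text{ does not predict $a$ at rate }k_\xi\}.
\]

\begin{proposition}\label{prop:rank}
Let $a\notin\LL$ and let $T$ be a perfect tree. For every sufficiently large $\xi<\omega_1$, there is $x\in[T]$ with $\rho_a(x)=\xi+1$.
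\end{proposition}

\begin{proof}
Take constructible $m=(m_i)_{i\in\omega}$ and $\chi$ as in Lemma~\ref{lem:color}. Let $y\in2^\omega$ be the characteristic function of $T$, where $2^{<\omega}$ is listed by length and then lexicographically. Put $l(n)=2^{m_n+1}$, so that $y\res l(n)$ determines $T\cap2^{m_n}$. Fix any $\xi\ge\rho_a(y)$ such that $m\in\{r_\eta\mid\eta\le\xi\}$. Thus $y$ does not predict $a$ at rate $k_\xi$.

Let $c_n=n(n-1)/2$ and $h(n)=k_\xi(m_{c_{n+2}})$. By the Sacks property, there is a constructible sequence of maps $e_n\colon2^n\to2^{h(n)}$ such that $a\res h(n)\in\operatorname{ran}(e_n)$ for all $n$. Let $\tau_n$ be the leftmost string in $2^n$ with $e_n(\tau_n)=a\res h(n)$. Let $z$ be the concatenation of the strings $\tau_n$, so that $\tau_n$ occupies the interval $[c_n,c_{n+1})$. Finally, let $x=x_z\in[T]$ be the branch defined after Lemma~\ref{lem:color}. The next two claims show that $\rho_a(x)=\xi+1$.

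\begin{claim}
The real $x$ predicts $a$ at rate $k_\xi$.
\end{claim}

\begin{proof}
Given $N\ge m_0$, let $n$ be such that $m_{c_{n+1}}\le N<m_{c_{n+2}}$. By \eqref{eq:decode}, from $x\res N$ we can read $z\res c_{n+1}$, hence $\tau_n$, hence $a\res h(n)$. Moreover, $k_\xi(N)\le h(n)$. This procedure uses only the constructible objects $m$, $\chi$ and $(e_n)_{n\in\omega}$.
\end{proof}

\begin{claim}
The real $x$ does not predict $a$ at rate $k_{\xi+1}$.
\end{claim}

\begin{proof}
Since $h$ is increasing, $a\res h(n)$ determines $\tau_0,\dots,\tau_n$, and hence $z\res n$. By \eqref{eq:encode} and $m_n\ge n$, there is therefore a constructible $\Phi$ such that
\[
x\res n=\Phi(n,y\res l(n),a\res h(n))\quad\text{for all }n.
\]
The function $k(n)=\max\{h(n+1),k_\xi(l(n+1))\}$ is recursive in $m$ and $k_\xi$, so $k\le^*k_{\xi+1}$. If the claim fails, there is thus $\pi\in\LL$ with $\pi(x\res n)=a\res k(n)$ for all $n$. Then
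\[
x\res(n+1)=\Phi\bigl(n+1,\ y\res l(n+1),\ \pi(x\res n)\res h(n+1)\bigr).
\]
By this recursion, a single constructible function sends $y\res l(n)$ to $x\res n$ for every $n$. Composing it with $\pi$, we obtain $a\res k_\xi(l(n+1))$ from $y\res l(n)$. In particular, we obtain $a\res k_\xi(N)$ from $y\res N$ whenever $l(n)\le N<l(n+1)$. So $y$ predicts $a$ at rate $k_\xi$, contrary to the choice of $\xi$.
\end{proof}
This completes the proof of the proposition.
\end{proof}

The other direction of Theorem~\ref{thm:delta} comes from a fragment of $\MS(\Sigma^1_3)$ that does hold in $\LL[G]$. The proof moves a witness to new coordinates, as do the reflection arguments for iterations in \cite[\S3]{Sch26}.

\begin{proposition}\label{prop:fragment}
Let $A\subseteq2^\omega$ be $\Sigma^1_3$ in a constructible parameter. If $s_0\in A$, then $[p]\setminus\LL\subseteq A$ for some constructible perfect tree $p$. In particular, $A$ has a perfect subset.
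\end{proposition}

\begin{proof}
Write $A=\{x\mid\exists y\ \varphi(x,y)\}$, where $\varphi$ is $\Pi^1_2$ in a constructible parameter. By \ref{S2} and Lemma~\ref{lem:cont}, some witness for $s_0\in A$ has the form $g(s_0,s_D)$, where $D\subseteq\kappa\setminus\{0\}$ is small and $g$ is a total continuous function coded in $\LL$. Let $\psi(u,v)$ be the $\Pi^1_2$ formula $\varphi(u,g(u,v))$. By Shoenfield absoluteness and the forcing theorem, there is $(p,q)\in\Sa\times\Sa^D$ such that, over $\LL$,
\begin{equation}\label{eq:forces}
(p,q)\Vdash\psi(\dot s_0,\dot s_D).
\end{equation}

Let $x\in[p]\setminus\LL$. Write $x=f(s_E)$, where $E\subseteq\kappa$ is small and $f$ is a total continuous function coded in $\LL$. Since $\kappa$ is uncountable and supports are countable, any condition of $\Sa^\kappa$ can be extended by a copy of $q$ on coordinates outside $E$. By density, $G$ contains such a copy, along some constructible injection $j\colon D\to\kappa\setminus E$. Put $v=(s_{j(\alpha)})_{\alpha\in D}$. Then $(s_E,v)$ is generic over $\LL$ for $\Sa^E\times\Sa^D$, and $q$ belongs to the filter of the second factor. We show that $\psi(x,v)$ holds, so that $x\in A$.

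Suppose not. Then some $(p',q')\in\Sa^E\times\Sa^D$ with $q'\le q$ forces that $f(\dot s_E)\notin\LL$ and that the generic pair satisfies the $\Sigma^1_2$ formula
\[
\theta(w,v')\colon\qquad f(w)\in[p]\ \text{ and }\ \neg\psi(f(w),v').
\]
The forcing $\Sa^E\times\Sa^D$ is again a product of Sacks forcings over a small set. By Lemma~\ref{lem:realize}, we may assume that $\theta$ holds on all of $[p']\times[q']$, in $\LL$ and in its generic extensions.

In $\LL$, the image of $[p']$ under $f$ is a compact subset of $[p]$. It is uncountable there, since otherwise $p'$ would force $f(\dot s_E)\in\LL$ by $\Pi^1_1$ absoluteness. So it includes $[p'']$ for some $p''\le p$ in $\Sa$, and by compactness this inclusion persists in generic extensions. Hence $(p'',q')\in\Sa\times\Sa^D$ forces that $\dot s_0=f(w)$ for some $w\in[p']$. It also forces $\theta(w,\dot s_D)$ for any such $w$, and therefore $\neg\psi(\dot s_0,\dot s_D)$. This contradicts \eqref{eq:forces}.

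Finally, the canonical homeomorphism of $2^\omega$ onto $[p]$ maps $\{s_0\oplus z\mid z\in2^\omega\}$ onto a perfect subset of $[p]\setminus\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $a\in\LL$ and let $A$ be $\Delta^1_3(a)$. Either $A$ or its complement contains $s_0$, and that set has a perfect subset by Proposition~\ref{prop:fragment}. So $A$ is not a Bernstein set.

Now let $a\notin\LL$, and put
\[
B_a=\{x\in2^\omega\mid\rho_a(x)\text{ is odd}\}.
\]
By Proposition~\ref{prop:rank}, $B_a$ is a Bernstein set. It remains to compute its complexity. The sequence $(k_\xi)_{\xi<\omega_1}$ is $\Sigma_1$-definable over $\LL_{\omega_1}$, so the reals that code an ordinal $\xi<\omega_1$ together with $(k_\eta)_{\eta\le\xi}$ form a $\Sigma^1_2$ set. A real $x$ belongs to $B_a$ if and only if there is such a code for which $\xi$ is odd, $x$ predicts $a$ at rate $k_\eta$ for all $\eta<\xi$, and $x$ does not predict $a$ at rate $k_\xi$. In terms of the code, the quantifier over $\eta$ is a number quantifier. Hence $B_a$ is $\Sigma^1_3(a)$. Replacing ``odd'' by ``even'' gives a $\Sigma^1_3(a)$ definition of its complement.
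\end{proof}

\section{Proof of Theorem~\ref{thm:zfc}}\label{sec:last}

We return to $\mathsf{ZFC}$. In an arbitrary model there is no reason for Lemma~\ref{lem:irreducible} to hold, so the set $J$ of Theorem~\ref{thm:sigma} might include a perfect set. In that case, we use Marczewski measurability to decompose the elements of a perfect set continuously, and then apply Corollary~\ref{cor:inc}. The first step rests on a classical argument.

\begin{lemma}\label{lem:restriction}
Suppose that every $\bSigma^1_3$ set is Marczewski measurable. If $P$ is perfect and $F\colon P\to2^\omega$ has a $\bSigma^1_3$ graph, then the restriction of $F$ to some perfect subset of $P$ is continuous.
\end{lemma}

\begin{proof}
Each set $\{x\in P\mid F(x)(n)=1\}$ is Marczewski measurable. So we can choose perfect sets $P_\sigma\subseteq P$, for $\sigma\in2^{<\omega}$, such that $P_\sigma$ has diameter at most $2^{-|\sigma|}$, the sets $P_{\sigma^\frown0}$ and $P_{\sigma^\frown1}$ are disjoint subsets of $P_\sigma$, and $x\mapsto F(x)(|\sigma|)$ is constant on $P_\sigma$. The set $\bigcap_n\bigcup_{\sigma\in2^n}P_\sigma$ is as required.
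\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
Let $r$ be ample, and assume that every $\bSigma^1_3$ set is Marczewski measurable. Suppose, for a contradiction, that there are two incomparable degrees above every real. In particular, there is no greatest degree. Consider the $\Sigma^1_3(r)$ set
\[
J^r=\{x\mid\exists(u,v)\in\Inc^r\ (x\equiv_c^r u\oplus v)\}.
\]
Given a perfect tree $T$, take incomparable $u,v\ge_c r\oplus T$. Then $(u,v)\in\Inc^r$, and by Theorem~\ref{thm:basis} some $x\in[T]$ satisfies $x\equiv_c^r u\oplus v$. Thus $J^r$ meets every perfect set. Being Marczewski measurable, it includes a perfect set $P$.

For $x\in P$, let $F(x)$ be the first real $u\oplus v$ in the canonical well-order of $\LL[r\oplus x]$ such that
\begin{equation}\label{eq:decomposition}
(u,v)\in\Inc^r\quad\text{and}\quad x\equiv_c^r u\oplus v.
\end{equation}
Condition \eqref{eq:decomposition} is $\Delta^1_3(r)$. For $x\in P$, we have $F(x)=y$ if and only if there is an enumeration of the reals up to $y$ in the well-order of $\LL[r\oplus x]$ in which $y$ is the only real satisfying \eqref{eq:decomposition}. So the graph of $F$ is $\bSigma^1_3$. By Lemma~\ref{lem:restriction}, $F\res Q$ is continuous for some perfect $Q\subseteq P$.

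The set $\{(u,v)\mid u\oplus v\in F[Q]\}$ is a compact subset of $\Inc^r$, so it is countable by Corollary~\ref{cor:inc}. Let $b$ be a real that codes $r$ and an enumeration of $F[Q]$. By \eqref{eq:decomposition}, $Q\subseteq\LL[b]$. But by Theorem~\ref{thm:basis}, every real belongs to $\LL[r\oplus x]$ for some $x\in Q$. Hence $b$ has the greatest degree, a contradiction.

So there is a real $d$ above which the degrees are linearly ordered. Each degree has at most $\aleph_1$ predecessors, so this linear order has size at most $\aleph_2$. Each degree contains at most $\aleph_1$ reals, and $x\mapsto d\oplus x$ is an injection of $2^\omega$ into the union of these degrees. Therefore $2^{\aleph_0}\le\aleph_2$.
\end{proof}

The hypothesis on $r$ cannot simply be dropped, since adding any uncountable number of Cohen reals to $\LL$ makes all projective sets Marczewski measurable. We do not know whether domination alone suffices. Nor do we know whether the Sacks property is compatible with Marczewski measurability at all projective levels; by Theorem~\ref{thm:zfc}, this would require the degrees above some real to be linearly ordered.

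\begin{question}
Does Theorem~\ref{thm:zfc} hold without the assumption that $2^\omega\cap\LL[r]$ is not null?
\end{question}

\begin{question}
Does the Sacks property over $\LL$ imply that there is a projective Bernstein set?
\end{question}

\end{document}
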